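\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\cDes}{\operatorname{cDes}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SP}{\#\mathsf{P}}

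\begin{document}

\title[Conjugation-invariant sets]{On Schur expansions of conjugation-invariant sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every set of permutations that is closed under conjugation is Schur-positive. Finding a positive rule for its Schur coefficients is Thrall's problem, posed in 1942. We give such a rule, with objects that can be checked in polynomial time, for every efficiently described conjugation-invariant set that contains a permutation with a bounded number of cycles. The other cycle types in the set are arbitrary, and so is the Schur function.

This covers every term of the Poincar\'e--Birkhoff--Witt filtration of the tensor algebra, permutations without short cycles, and the complement of any conjugacy class. The proof rests on a signed rule, valid for all conjugacy classes, whose negative terms are superpolynomially rare for every shape.
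\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For a permutation $\pi$ in the symmetric group $\symm_n$, write $\Des(\pi):=\{i:\pi(i)>\pi(i+1)\}$. To a set $A\subseteq\symm_n$ one attaches the sum of fundamental quasi-symmetric functions
\[
\Q(A):=\sum_{\pi\in A}\mathcal{F}_{n,\Des(\pi)},
\]
and one calls $A$ \emph{Schur-positive} when $\Q(A)$ is a nonnegative combination of Schur functions $s_\mu$. Equivalently, descent sets are distributed on $A$ as they are on some multiset of shapes of standard Young tableaux (SYT).

Bloom, Elizalde and Roichman~\cite{BER} introduced a cyclic version of this notion, and showed that rotating a Schur-positive set horizontally produces a cyclic Schur-positive set. They recall three classical sources of Schur-positive sets: Knuth classes, permutations with a given number of inversions, and conjugacy classes. For the first two, the shapes that occur are well understood. For the third they are not.

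Let $K_\lambda\subseteq\symm_n$ be the conjugacy class of cycle type $\lambda$.

\begin{theorem}[\cite{GR}]\label{thm:GR}
If $\lambda$ has $b_a$ parts equal to $a$ for each $a$, then
\[
\Q(K_\lambda)=L_\lambda:=\prod_{a\ge1}h_{b_a}[L_a],
\]
where $L_a$ is the character of the degree $a$ component of the free Lie algebra, and brackets denote plethysm.
\end{theorem}

The functions $L_\lambda$ are the \emph{higher Lie characters}. The question of decomposing them goes back to Thrall~\cite{Thrall}; see~\cite[Chapter 8]{Reut}. In the language of permutations it reads as follows.

\begin{problem}\label{prob}
Given a conjugation-invariant set $A\subseteq\symm_n$, find a positive combinatorial rule for the coefficients $\langle\Q(A),s_\mu\rangle$.
\end{problem}

Kra\'skiewicz and Weyman~\cite{KW} settled the case of $n$-cycles. Together with the Littlewood--Richardson rule and Littlewood's formula for $h_b[e_2]$, this handles cycle types in which no part $a\ge3$ is repeated. Huh, Jung, Kim and Yoo~\cite{HJKY} recently treated cycle types with two parts. Among sets that contain many classes with repeated parts, the classical example is that of derangements, due to D\'esarm\'enien and Wachs~\cite{DW}. For general $\lambda$ there are formulas with signs and denominators~\cite{Schocker,AS}, results on hook shapes $\mu$~\cite{AHR}, and asymptotic results~\cite{ART}.

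The word ``rule'' needs a definition, since one can always compute a coefficient and then count the integers below it. We adopt the one in~\cite{Pak}, which is also used for the recent two-row Kronecker rule of Lauda and Panova~\cite{LP}.

\begin{defn}\label{def:rule}
A function has a \emph{positive rule} if it belongs to $\SP$. That is, it counts objects of polynomial size that can be recognized in polynomial time. Partitions are written in unary.
\end{defn}

For a family $\cA$ of partitions, let $K_{\cA,n}$ be the union of the classes $K_\lambda$ with $\lambda\in\cA$ and $\lambda\vdash n$. Our main result (Theorem~\ref{thm:main}) is that the Schur coefficients of $K_{\cA,n}$ have a positive rule whenever membership in $\cA$ can be tested in polynomial time and $K_{\cA,n}$ contains a permutation with a bounded number of cycles. Nothing is assumed about the other members of $\cA$, or about $\mu$.

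Thrall's modules are the successive quotients of the Poincar\'e--Birkhoff--Witt filtration of the tensor algebra. The theorem decomposes every \emph{term} of that filtration (Corollary~\ref{cor:PBW}). It also applies to permutations with no cycle shorter than a given length, to $k$th powers, and to the complement of an arbitrary conjugacy class (Corollary~\ref{cor:sets}). The cyclic Schur expansions of the rotations of all these sets follow (Corollary~\ref{cor:cyclic}).

The main step (Theorem~\ref{thm:signed}) concerns all conjugacy classes at once. Let $f^\mu:=|\SYT(\mu)|$, so that $\sum_\lambda\langle L_\lambda,s_\mu\rangle=f^\mu$. For any constant $c$, we give a signed rule for $\langle L_\lambda,s_\mu\rangle$ in which the number of negative terms, summed over all $\lambda$, is at most $f^\mu n^{-c\log n}$. Moreover, the negative terms can be numbered in polynomial time by integers below this bound. They can therefore be cancelled against the positive terms of one class with few cycles.

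Cancelling signed terms against a larger quantity that is easy to compute is a familiar device in counting complexity; see~\cite{IP} for the closure properties of $\SP$, and~\cite{almost} for a recent proof that almost all Kronecker coefficients have a positive rule. Here the difficulty is that the negative terms must be few, and efficiently numbered, for \emph{every} shape $\mu$. We achieve this by data compression.

Problem~\ref{prob} is not solved in full. A single class with many equal cycles, such as $\lambda=(3^b)$, is out of reach of our method. Also, our objects involve integer codes, and are less transparent than the major index rule of~\cite{KW}.

\section{Background}\label{sec:background}

Logarithms are in base $2$, and $\ell:=\lceil\log n\rceil+1$. \emph{Efficient} means in time polynomial in $n$. A \emph{numbering} of a set by $[0,Z)$ is an injection into $\{0,\dots,Z-1\}$ that can be computed and inverted efficiently. All sets below have efficiently recognizable elements, so the image of a numbering is efficiently recognizable too. We follow~\cite{Mac,EC2} for symmetric functions.

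\subsection{Standard tableaux}
Let $d(\kappa)$ be the size of the Durfee square of $\kappa$, and let
\[
t(\kappa):=|\kappa|-\max(\kappa_1,\kappa'_1).
\]
Both quantities weakly increase under inclusion of shapes, and $(d(\kappa)-1)^2\le t(\kappa)$ for $\kappa\neq\emptyset$.

Order $\SYT(\mu)$ lexicographically by the rows of the entries $n,n-1,\dots,1$, and let $\rk(T)\in[0,f^\mu)$ be the position of $T$. By the hook length formula, $\rk$ is a numbering. For $\kappa\subseteq\mu$, the tableaux that extend a given filling of $\mu/\kappa$ by the largest entries occupy $f^\kappa$ consecutive ranks.

The numbers $f^{\mu/\kappa}$ are determinants, so they can be computed efficiently. If $\kappa\subseteq\mu$ and $|\kappa|=k$, then the Specht module $S^\mu$ is a constituent of the module induced from $S^\kappa\otimes S^{\mu/\kappa}$. Hence
\begin{equation}\label{eq:skew}
f^\mu\le\binom nk f^\kappa f^{\mu/\kappa}\le n^kf^{\mu/\kappa}.
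\end{equation}

Suppose that a skew SYT rectifies to $T$, and that $T'$ is another SYT of the same shape as $T$. There is a unique tableau dual equivalent to the given one that rectifies to $T'$~\cite{Haiman}. It has the same skew shape, and is found by reversing the jeu de taquin slides. We call this operation \emph{replacing the rectification}. It is efficient and reversible.

\subsection{Lie characters}
For $\nu\vdash a$, put $c_\nu:=\langle L_a,s_\nu\rangle$. This is the multiplicity of a faithful character of the cyclic group of order $a$ in $S^\nu$. By~\cite{KW}, it is the number of SYT of shape $\nu$ with major index congruent to $1$ modulo $a$. The $q$-hook formula therefore computes it efficiently. Euler's function is denoted by $\varphi$.

\begin{lemma}\label{lem:c}
Let $\nu\vdash a$.
\begin{enumerate}[1.]
\item We have $\varphi(a)c_\nu\le f^\nu$.
\item If $a\ge3$ and $\nu$ is a row or a column, then $c_\nu=0$.
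\item If $f^\nu\ge4a^4$, then $c_\nu\ge f^\nu/(2a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\varphi(a)$ faithful characters are Galois conjugate, so they have equal multiplicities in $S^\nu$. This gives part 1. Part 2 follows from the major index rule.

For part 3 we argue as in~\cite{Swanson}. If $a=ej$, then Fomin and Lulov~\cite{FL} proved that
\[
|\chi^\nu(e^j)|\le j!\,e^j(f^\nu/a!)^{1/e},
\]
where the argument on the left is the cycle type with $j$ parts equal to $e$. Since $a!\ge\prod_{i=1}^{j-1}(ei)^e$, the bound is at most $a\sqrt{f^\nu}$ when $e\ge2$. Averaging over the cyclic group gives $ac_\nu\ge f^\nu-a^2\sqrt{f^\nu}$.
\end{proof}

\subsection{Super tableaux}
Consider an alphabet with \emph{even} letters $x_1<\dots<x_d$ followed by \emph{odd} letters $y_1<\dots<y_d$. A \emph{super tableau} has weakly increasing rows and columns, with no even letter repeated in a column and no odd letter repeated in a row. It is odd if it has an odd number of odd entries.

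For a symmetric function $G$, let $G(x/y)$ be its image under $p_k\mapsto\sum x_i^k+(-1)^{k-1}\sum y_i^k$. We use the following standard facts; see~\cite{BR,Brenti}.
\begin{itemize}
\item The coefficient of $\prod x_i^{g_i}y_i^{g'_i}$ in $G(x/y)$ is $\langle G,\prod h_{g_i}e_{g'_i}\rangle$.
\item The polynomial $s_\nu(x/y)$ enumerates super tableaux of shape $\nu$ by content. Consequently, $h_j[s_\nu](x/y)$ enumerates multisets of $j$ such tableaux in which no odd tableau is repeated.
\item Super RSK is an efficient content-preserving bijection from words to pairs consisting of a super tableau and a SYT of the same shape.
\item Super tableaux of shape $\nu$ correspond to families of vertex-disjoint paths in a planar acyclic graph, to which the Lindstr\"om--Gessel--Viennot determinant applies. Even letters are horizontal steps and odd letters are diagonal steps.
\end{itemize}

\subsection{Codes}
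A \emph{code} will be a prefix-free encoding by binary strings, with efficient encoding and decoding. We need three classical constructions.

A positive integer $j$ has a code of length at most $2\log j+1$.

Next, take a probability distribution on strings of a fixed polynomial length, in which the probability of each prefix is an efficiently computable rational number. The Shannon--Fano--Elias code~\cite[Section 5.9]{CT} represents a string of probability $P>0$ by at most $\log(1/P)+2$ bits.

Finally, an unordered set is cheaper to encode than a list. The following is a variant of a construction of Elias~\cite{Elias}.

\begin{lemma}\label{lem:set}
Given a code, there is a code for sets of $k$ distinct codewords, $1\le k\le n$, in which a set with lengths $l_1,\dots,l_k$ takes at most
\[
l_1+\dots+l_k-k\log k+5k+O(\ell)
\]
bits.
\end{lemma}

\begin{proof}
Record $k$, and let $h:=\lfloor\log k\rfloor$. Record the codewords shorter than $h$ by their indicator vector among all strings shorter than $h$. This takes at most $k$ bits. For each of the $2^h$ strings of length $h$, record in unary how many of the other codewords begin with it. This takes at most $2k$ bits. Then list the remaining parts of these codewords in lexicographic order of the codewords.

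The last step takes $\sum_i\max(l_i-h,0)$ bits. This is at most $\sum_i(l_i-h)+\sum_i2^{h-l_i}$, and the second sum is at most $k$ by Kraft's inequality. Finally, $h\ge\log k-1$.
\end{proof}

\section{A signed rule for all conjugacy classes}\label{sec:signed}

\subsection{Statement of the rule}
We first split $L_\lambda$ into smaller pieces.

\begin{defn}
A \emph{Lie tableau} is a SYT $T$ of some shape $\nu$ with $\rk(T)<c_\nu$. For a multiset $M$ of Lie tableaux, in which $T$ has multiplicity $M(T)$, let
\[
F_M:=\prod_Th_{M(T)}[s_{\sh T}].
\]
The \emph{type} of $M$ is the partition formed by the sizes of its elements.
\end{defn}

Since $L_a$ is the sum of $s_{\sh T}$ over the Lie tableaux of size $a$, we have
\begin{equation}\label{eq:LM}
L_\lambda=\sum_{M\text{ of type }\lambda}F_M.
\end{equation}

\begin{example}
There is one Lie tableau of each of the sizes $1$, $2$ and $3$. There are two of size $4$, with shapes $(3,1)$ and $(2,1,1)$. Thus $L_{(4,4)}=h_2[s_{31}]+s_{31}s_{211}+h_2[s_{211}]$.
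\end{example}

The goal of this section and the next is the following result.

\begin{theorem}\label{thm:signed}
Fix a positive integer $c$. For every $\mu\vdash n$ and every multiset $M$ of Lie tableaux of total size $n$, there are efficiently recognizable sets $\cP(M,\mu)$ and $\cN(M,\mu)$ such that
\[
\langle F_M,s_\mu\rangle=|\cP(M,\mu)|-|\cN(M,\mu)|.
\]
The disjoint union $\cN(\mu):=\bigsqcup_M\cN(M,\mu)$ has a numbering by $[0,\lfloor f^\mu2^{-c\ell^2}\rfloor)$. It is empty unless $t(\mu)\ge c\ell^2$ and $d(\mu)\ge c$.
\end{theorem}

In particular, if the negative terms are simply discarded, the errors in the coefficients of $s_\mu$ in all the functions $L_\lambda$ add up to at most $f^\mu n^{-c\log n}$.

To define the sets, write $M=R\cup D$. Here $D$ is the set of tableaux that occur once in $M$, and $R$ is the multiset formed by the others. Let $m$ be the total size of $R$. List $D$ as $T_1,T_2,\dots$ by weakly decreasing size, breaking ties by shape and rank.

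For $\kappa\vdash m$ with $\kappa\subseteq\mu$, consider the standard fillings of $\mu/\kappa$ by $m+1,\dots,n$. Cut the entries into consecutive blocks of sizes $|T_1|,|T_2|,\dots$. Let $\cV(D,\mu/\kappa)$ be the set of fillings whose $i$th block, after standardization, rectifies to $T_i$ for all $i$. By the Littlewood--Richardson rule,
\begin{equation}\label{eq:split}
\langle F_M,s_\mu\rangle=\sum_{\kappa\vdash m,\ \kappa\subseteq\mu}\langle F_R,s_\kappa\rangle\,|\cV(D,\mu/\kappa)|.
\end{equation}
It remains to interpret $\langle F_R,s_\kappa\rangle$.

Let $\kappa=(\alpha_1,\dots,\alpha_d\mid\beta_1,\dots,\beta_d)$ in Frobenius notation. Giambelli's formula says that $s_\kappa=\det(s_{(\alpha_i|\beta_j)})$. We expand each entry towards the longer side of its hook:
\begin{equation}\label{eq:hook}
s_{(\alpha|\beta)}=
\begin{cases}
\sum_{i=0}^{\beta}(-1)^ih_{\alpha+1+i}\,e_{\beta-i}&\text{if }\alpha\ge\beta,\\[2pt]
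\sum_{i=0}^{\alpha}(-1)^ih_{\alpha-i}\,e_{\beta+1+i}&\text{if }\alpha<\beta.
\end{cases}
\end{equation}
This writes $s_\kappa$ as a signed sum of at most $d!\,m^d$ products, which we call \emph{Giambelli terms}. The \emph{content} $\gamma$ of a term is defined by letting $\gamma(x_i)$ be the index of the factor $h$ from row $i$, and $\gamma(y_j)$ the index of the factor $e$ from column $j$.

\begin{defn}\label{def:W}
An element of $\cW(\kappa)$ consists of a Giambelli term of $\kappa$ and a multiset of pairs $(T,P)$, where $T$ is a Lie tableau and $P$ is a super tableau of the same shape. We require that
\begin{itemize}
\item every $T$ that occurs, occurs at least twice;
\item no pair with $P$ odd is repeated;
\item the total content of the tableaux $P$ is the content of the term.
\end{itemize}
The \emph{sign} of the element is that of the term, and its \emph{support} is the multiset of its tableaux $T$.
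\end{defn}

By the facts on super tableaux, $\langle F_R,s_\kappa\rangle$ is the signed count of the elements of $\cW(\kappa)$ with support $R$. Our main technical lemma says that $\cW(\kappa)$ is small, in an effective sense.

\begin{lemma}\label{lem:compress}
There is an absolute constant $C_0$ with the following property. If $|\kappa|\le n$ and $t(\kappa)\ge C_0\ell^2$, then $\cW(\kappa)$ has a numbering by $[0,2^J)$, where $J:=\lfloor\log f^\kappa-t(\kappa)/32\rfloor$.
\end{lemma}

Set $C:=\max(C_0,32(c+6))$, and call $\kappa$ \emph{tame} if $t(\kappa)<C\ell^2$ or $d(\kappa)<c$. Tame shapes need no signs.

\begin{lemma}\label{lem:tame}
If $\kappa$ is tame, then $\langle F_R,s_\kappa\rangle$ can be computed efficiently.
\end{lemma}

\begin{proof}
Consider a homomorphism from the ring of symmetric functions to a commutative $\mathbb{Q}$-algebra of polynomial dimension, given explicitly on power sums. The image of $F_R$ can be computed efficiently from Newton's identities and the Jacobi--Trudi determinant, evaluated without division. We use this twice.

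If $d(\kappa)<c$, then $F_R(x/y)$ is a polynomial of degree $m$ in a bounded number of variables, and there are polynomially many Giambelli terms.

Suppose next that $t:=t(\kappa)<C\ell^2$ and $\kappa=(m-t,\bar\kappa)$. Expanding the Jacobi--Trudi determinant along its first row gives
\[
\langle F_R,s_\kappa\rangle=\Big\langle F_R[1+X]\sum_{i\ge0}(-1)^ie_i,\ s_{\bar\kappa}\Big\rangle .
\]
We may work modulo degrees above $t$, in an algebra of dimension $2^{O(\sqrt t)}=n^{O(1)}$. If instead $\kappa'_1=m-t$, apply the same argument to $\omega F_R$ and $\kappa'$.
\end{proof}

We can now define the sets in Theorem~\ref{thm:signed}. Their elements are triples $(\kappa,w,V)$ with $V\in\cV(D,\mu/\kappa)$.
\begin{itemize}
\item If $\kappa$ is tame, then $w$ is an integer in $[0,\langle F_R,s_\kappa\rangle)$, and the triple lies in $\cP(M,\mu)$.
\item Otherwise $w\in\cW(\kappa)$ has support $R$. The triple lies in $\cP(M,\mu)$ or in $\cN(M,\mu)$ according to the sign of $w$.
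\end{itemize}

\subsection{Proof of Theorem~\ref{thm:signed}}
Recording the sizes of the tableaux in $D$ could take on the order of $\sqrt n$ bits, which we cannot afford. The next lemma stores most of this information inside $V$.

\begin{lemma}\label{lem:hide}
For fixed $\mu/\kappa$, there is an efficient and efficiently invertible injection from the pairs $(D,V)$ with $V\in\cV(D,\mu/\kappa)$ to the pairs $(V^*,y)$, where $V^*$ is a standard filling of $\mu/\kappa$ and $y$ is a string of $5\ell^2$ bits.
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_k$ be the sizes in $D$ that are at least $3$, and put $a_{k+1}:=2$. Each $\varphi(a_i)$ with $i\le k$ is even. Divide with remainder:
\[
a_i-a_{i+1}=q_i\,\frac{\varphi(a_i)}2+r_i,\qquad 0\le r_i<\frac{\varphi(a_i)}2 .
\]
Let $g_i:=2r_i+1$ if $q_i>0$, and $g_i:=2r_i$ otherwise. Then $g_i<\varphi(a_i)$. Replace the rectification $T_i$ of the $i$th block by the tableau of the same shape with rank $\varphi(a_i)\rk(T_i)+g_i$, which exists by Lemma~\ref{lem:c}.1. Doing this for all $i\le k$ produces $V^*$.

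The string $y$ records $a_1$ in binary, followed by the nonzero quotients $q_i$ in unary. Since $\varphi(a)\ge a/(1+\log a)\ge a/\ell$, we have
\[
\sum_iq_i\le2\ell\sum_i\frac{a_i-a_{i+1}}{a_i}\le2\ell\sum_{j=3}^n\frac1j\le2\ell^2 .
\]
Thus $\ell+4\ell^2$ bits suffice, and we pad with zeros.

To invert the map, read $a_1$ from $y$. Once $a_i\ge3$ is known, the $i$th block of $V^*$ gives $T_i$ and $g_i$. These determine $a_{i+1}$, after consulting $y$ when $g_i$ is odd. At the end, the number of unread entries is $0$, $1$, $2$ or $3$. It tells us which of the two Lie tableaux of size at most $2$ belong to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}, assuming Lemma~\ref{lem:compress}]
The signed formula follows from Equation~\eqref{eq:split}. The sets are efficiently recognizable by Lemma~\ref{lem:tame}. A negative triple requires a shape $\kappa\subseteq\mu$ that is not tame, which proves the last assertion.

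Let $K:=2^{(c+1)\ell^2}$, and consider an element $(\kappa,w,V)$ of $\cN(M,\mu)$. Lemma~\ref{lem:compress} encodes $w$, and hence $R$, by $J$ bits. Lemma~\ref{lem:hide} encodes $(D,V)$ by $(V^*,y)$. Concatenate the code of $w$ with $y$ to get an integer $z<2^{J+5\ell^2}$. Since $t(\kappa)\ge32(c+6)\ell^2$,
\[
2^{J+5\ell^2}K\le f^\kappa .
\]
The tableaux of shape $\mu$ that extend $V^*$ occupy $f^\kappa$ consecutive ranks. These ranks therefore include at least $2^{J+5\ell^2}$ multiples of $K$. Let $jK$ be the one in position $z$, counting from $0$. Assign to our element the number $nj+m-1$, where $1\le m=|\kappa|\le n$.

This number determines $m$ and the tableau of rank $jK$. From them we recover $\kappa$, $V^*$ and $z$, and then $M$, $w$ and $V$. All these steps are efficient. Finally, $f^\mu\ge f^\kappa\ge K$ and $2n\le2^\ell$, so the number is smaller than the integer
\[
n\lceil f^\mu/K\rceil\le2nf^\mu/K\le f^\mu2^{-c\ell^2}.\qedhere
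\]
\end{proof}

\section{Compressing the repeated tableaux}\label{sec:compress}

In this section we prove Lemma~\ref{lem:compress}. Fix $\kappa\vdash m$, and abbreviate $t:=t(\kappa)$ and $d:=d(\kappa)$.

Here is the idea. By RSK, each pair $(T,P)$ in Definition~\ref{def:W} is a word. Spelling out all these words takes slightly more than $\log f^\kappa$ bits. However, every $T$ is repeated, so for at least half of the pairs we only need to specify $P$. We show that the resulting gain exceeds the initial loss.

\subsection{Two weightings of the alphabet}
Define a probability distribution $\xi$ on the $2d$ letters, and its scaled entropy, by
\[
\xi(x_i):=\frac{\alpha_i+\frac12}m,\qquad\xi(y_i):=\frac{\beta_i+\frac12}m,\qquad H:=m\sum_u\xi(u)\log\frac1{\xi(u)} .
\]

\begin{lemma}\label{lem:entropy}
There is an absolute positive integer $C_1$ such that
\[
H\le\log f^\kappa+\frac t{128}+C_1d^2+2d\ell .
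\]
\end{lemma}

\begin{proof}
Let $N:=m!/\prod_i\alpha_i!\,\beta_i!$. By Stirling's formula, $\log k!=(k+\frac12)\log\big((k+\frac12)/e\big)+O(1)$ for all $k\ge0$. Also $\log m!\ge m\log(m/e)$. Hence $H\le\log N+O(d)$.

In Frobenius coordinates, the hook length formula reads
\[
\frac N{f^\kappa}=\frac{\prod_{i,j}(\alpha_i+\beta_j+1)}{\prod_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)} .
\]
Each factor of the numerator is at most $m$. This settles the case $d=1$, so let $g:=d-1>0$.

There are fewer than $2d$ factors in the numerator with $i=1$ or $j=1$. The other $g^2$ factors have average at most $t/g$, because $\sum_{i\ge2}(\alpha_i+\beta_i+1)\le t$. The denominator is at least $(1!\,2!\cdots g!)^2$, whose logarithm is $g^2\log g-O(g^2)$. By the inequality of arithmetic and geometric means,
\[
\log(N/f^\kappa)\le2d\ell+g^2\log(t/g^2)+O(g^2).
\]
To finish, use $\log v\le v/128+O(1)$ with $v=t/g^2$.
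\end{proof}

Let $Y:=2^{32C_1}$. Let $u_0:=x_1$ if $\alpha_1\ge\beta_1$, and $u_0:=y_1$ otherwise. This letter maximizes $\xi$. Put $\delta:=1-\xi(u_0)$, and note that
\begin{equation}\label{eq:delta}
m\delta=t+\tfrac12 .
\end{equation}
The second weighting is
\[
\eta(u_0):=1,\qquad\eta(u):=\min\big(\tfrac12,\,Y\xi(u)\big)\quad\text{for }u\ne u_0 .
\]
Since $\xi(u)\le\frac12$ for $u\ne u_0$, we have $\eta\ge\xi$. The gain is measured by
\[
\Gamma:=\frac m2\sum_u\xi(u)\log\frac{\eta(u)}{\xi(u)} ,
\]
a sum of nonnegative terms.

\begin{lemma}\label{lem:gain}
We have $\Gamma\ge t/16+C_1d^2-O(1)$.
\end{lemma}

\begin{proof}
If $\xi(u_0)\ge\frac14$, then the term of $u_0$ is at least $m\delta/8$, since $\log\frac1{1-\delta}\ge\delta$. Otherwise $\eta\ge2\xi$ everywhere, and $\Gamma\ge m/2$. In both cases $\Gamma\ge t/8$.

For $i\ge2Y$ we have $\xi(x_i)\le1/i\le1/(2Y)$, and so $\eta(x_i)=Y\xi(x_i)$. Moreover, $m\xi(x_i)\ge d-i+\frac12$. Summing over these $i$ gives
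\[
\Gamma\ge\frac{\log Y}4\max(d-2Y,0)^2\ge\Big(\frac{d^2}{16}-Y^2\Big)\log Y .
\]
Now take the average of the two lower bounds.
\end{proof}

Write $\xi^P$ and $\eta^P$ for the products of the weights of the entries of a super tableau $P$. Write $s_\nu(\eta)$ for the sum of $\eta^P$ over the super tableaux of shape $\nu$.

\begin{lemma}\label{lem:partition}
Let $B:=e^{2Y+Y^2}$. Then $s_\nu(\eta)\le B$ for every $\nu$. If $\nu$ is neither a row nor a column, then $s_\nu(\eta)\le B\delta$.
\end{lemma}

\begin{proof}
Let $\eta'$ be the restriction of $\eta$ to the letters other than $u_0$. By the branching rule, $s_\nu(\eta)=\sum_\rho s_\rho(\eta')$. The sum is over those $\rho$ for which $\nu/\rho$ is a horizontal strip (if $u_0$ is even) or a vertical strip (if $u_0$ is odd). The empty partition occurs only when $\nu$ is a row or a column.

The weights $\eta'$ are at most $\frac12$, and their sum is at most $Y\delta$. Thus $|p_k(\eta')|\le2^{1-k}Y\delta$. Littlewood's identity for the sum of all Schur functions gives
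\[
\sum_\rho s_\rho(\eta')=\exp\Big(\sum_{k\text{ odd}}\frac{p_k(\eta')}k+\sum_{k\ge1}\frac{p_k(\eta')^2}{2k}\Big)\le e^{2Y\delta+Y^2\delta^2}\le B^\delta .
\]
Both claims follow, since $B^\delta-1\le B\delta$ for $0\le\delta\le1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compress}}
Take $w\in\cW(\kappa)$, and let $\gamma$ be the content of its Giambelli term. The term itself can be recorded in $O(d\ell)$ bits. We now encode the multiset of pairs $(T,P)$. All implied constants are absolute.

\medskip\noindent\emph{Step 1: grouping the pairs.}
For each $T$, sort its tableaux $P$ by weakly increasing value of $\eta^P/\xi^P$, breaking ties in a fixed way. The list has at least two entries. Cut it into consecutive groups of two, with a last group of three if needed. Each group gives an \emph{item} $I=(T,P_1,P_2)$ or $I=(T,P_1,P_2,P_3)$. Its \emph{size} is $|T|$, and its \emph{cost} is
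\[
\operatorname{cost}(I):=\log\frac1{\xi^{P_1}}+\sum_{i\ge2}\log\frac1{\eta^{P_i}} .
\]
It suffices to encode the multiset of items.

All ratios $\eta^{P_i}/\xi^{P_i}$ are at least $1$, and the first is the smallest. So the cost of $I$ is at most $\frac12\sum_i\log\big(1/(\xi^{P_i}\eta^{P_i})\big)$. Summing over the items with multiplicity,
\begin{equation}\label{eq:cost}
\sum_I\operatorname{cost}(I)\le\frac12\sum_u\gamma(u)\log\frac1{\xi(u)\eta(u)}\le\frac m2\sum_u\xi(u)\log\frac1{\xi(u)\eta(u)}=H-\Gamma .
\end{equation}

The second inequality is the reason for the two cases in Equation~\eqref{eq:hook}. If the Giambelli term uses entry $(i,j)$ of the determinant, then $\gamma(x_i)+\gamma(y_j)=m\xi(x_i)+m\xi(y_j)$. When $\alpha_i\ge\beta_j$, we have $\gamma(x_i)>m\xi(x_i)$. In that case also $\xi(x_i)\ge\xi(y_j)$ and $y_j\ne u_0$, so $\eta(x_i)\ge\eta(y_j)$. When $\alpha_i<\beta_j$, the same holds with the two letters interchanged. Thus $\gamma$ is obtained from $m\xi$ by moving mass towards cheaper letters.

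\medskip\noindent\emph{Step 2: encoding one item.}
We claim that there is a code for items in which an item of size $a$ takes at most
\begin{equation}\label{eq:item}
\operatorname{cost}(I)+\frac{a\delta}{64}+O(1)
\end{equation}
bits.

First record whether the group has two or three members, and whether $a=1$, $a=2$ or $a\ge3$. If $a\ge3$, choose $h$ with $64/\delta\le2^h<128/\delta$. Write $\lfloor a/2^h\rfloor$ in unary and the remainder in $h$ bits. This takes at most $\log(1/\delta)+a\delta/64+O(1)$ bits.

Next, super RSK turns $(P_1,T)$ into a word of length $a$. Encode it with the Shannon--Fano--Elias code for independent letters with distribution $\xi$. This takes at most $\log(1/\xi^{P_1})+2$ bits, and it reveals the shape $\nu$ of $T$.

Finally, encode each $P_i$ with $i\ge2$ using the distribution $\eta^P/s_\nu(\eta)$ on super tableaux of shape $\nu$. To do so, represent $P$ by the indicator string of the edges used by its family of paths. Prefix probabilities can be computed efficiently, as follows. Give weight zero to the edges declared unused, and multiply the weights of the $k$ edges declared used by an indeterminate. Then extract the coefficient of degree $k$ from the Lindstr\"om--Gessel--Viennot determinant. So $P_i$ takes at most $\log(1/\eta^{P_i})+\log s_\nu(\eta)+2$ bits.

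By Lemma~\ref{lem:partition}, $\log s_\nu(\eta)\le O(1)$. If $a\ge3$, then $\nu$ is neither a row nor a column by Lemma~\ref{lem:c}.2, and so $\log s_\nu(\eta)\le\log\delta+O(1)$. This cancels the term $\log(1/\delta)$ spent on $a$, and proves the claim.

\medskip\noindent\emph{Step 3: encoding the multiset.}
Suppose that there are $k$ distinct items. Encode the set of their codewords by Lemma~\ref{lem:set}, and then list their multiplicities.

If an item has cost at least $1$ and multiplicity $j$, then the multiplicity takes at most
\[
2\log j+1\le(j-1)\operatorname{cost}(I)+3
\]
bits. An item of cost less than $1$ contains only the letter $u_0$. Its shape is then a row or a column, so its size is at most $2$. There are at most four such items, and their multiplicities take $O(\ell)$ bits.

The sizes of the distinct items add up to at most $m/2$. By~\eqref{eq:item} and~\eqref{eq:cost}, the whole code for $w$ has length at most
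\[
H-\Gamma+\frac{m\delta}{128}+\big(O(k)-k\log k\big)+O(d\ell).
\]
The expression in large parentheses is bounded above by a constant. By Equation~\eqref{eq:delta} and Lemmas~\ref{lem:entropy} and~\ref{lem:gain}, the length is therefore at most
\[
\log f^\kappa+\frac t{128}+\frac t{128}-\frac t{16}+O(d\ell)=\log f^\kappa-\frac{3t}{64}+O(d\ell).
\]
Since $d\le\sqrt t+1$, the last term is at most $t/64$ when $t\ge C_0\ell^2$ and $C_0$ is large enough. The length is then at most $J$. Padding with zeros gives the required numbering.\qed

\section{Positive rules}\label{sec:positive}

We now remove the signs. In the following statement, the membership test for $\cA$ may depend on further parameters that are part of the input.

\begin{theorem}\label{thm:main}
Fix $r$. Let $\cA$ be a family of partitions whose membership can be tested in polynomial time. Suppose that, whenever $\cA$ contains a partition of $n$, it contains one with at most $r$ parts. Then the coefficients
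\[
\langle\Q(K_{\cA,n}),s_\mu\rangle=\sum_{\lambda\in\cA,\ \lambda\vdash n}\langle L_\lambda,s_\mu\rangle
\]
have a positive rule.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose a constant $a_0$ such that $2^{\lfloor a/2\rfloor-1}\ge4ra^4$ for all $a\ge a_0$. Given $\lambda^0\vdash n$ with at most $r$ parts, let $\cM_0$ be the set of multisets $M$ of type $\lambda^0$ in which no tableau of size at least $a_0$ is repeated. Put $F_0:=\sum_{M\in\cM_0}F_M$.

Write $F\succeq G$ if the Schur coefficients of $F-G$ have a positive rule, uniformly in the data that define $F$ and $G$. This relation is transitive. If $F\succeq G\succeq0$ and $F'\succeq G'\succeq0$, then $FF'\succeq GG'$, by the Littlewood--Richardson rule and the identity $FF'-GG'=(F-G)F'+G(F'-G')$.

\begin{lemma}\label{lem:reserve}
We have $F_0\succeq0$. Moreover, there is a constant $c$, depending only on $r$, with the following property. If $\mu\vdash n$ satisfies $t(\mu)\ge c\ell^2$ and $d(\mu)\ge c$, then one can efficiently find $\kappa^0\subseteq\mu$, of size $k\le c\ell$, such that
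\[
F_0\succeq s_{\kappa^0}\,p_1^{\,n-k}.
\]
\end{lemma}

\begin{proof}
Let $\rho^0$ consist of the parts of $\lambda^0$ smaller than $a_0$. Its size is at most the constant $b_0:=ra_0$. Let $b_a$ be the multiplicity of $a$ in $\lambda^0$. Then
\[
F_0=L_{\rho^0}\prod_{a\ge a_0,\ b_a>0}E_{a,b_a},
\]
where $E_{a,b}$ is the sum of $\prod_{T\in D}s_{\sh T}$ over all sets $D$ of $b$ Lie tableaux of size $a$. There are boundedly many factors, and each is $\succeq0$. This proves the first claim.

Let $j_0:=4\ell+\lceil\log r\rceil+3$ and $j_1:=rj_0+b_0$. Choose $c$ so that $c\ge b_0$ and $c\ell\ge2j_1$ and $c\ell^2\ge j_1^2$ for all $n$. Consider the three families of shapes
\[
\theta_j=(j,j),\qquad\theta_j=(2^j),\qquad\theta_j=(j,1^j).
\]
For at least one family, $\theta_{j_1}\subseteq\mu$. Indeed, otherwise $\mu$ has at most $(j_1-2)^2$ cells outside its first hook, and the arm or the leg of that hook is shorter than $j_1$. This would give $t(\mu)<j_1^2$. Fix such a family. In all three cases $f^{\theta_j}\ge2^{j-1}$.

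For a part $a\ge a_0$ of $\lambda^0$, let $j:=\min(\lfloor a/2\rfloor,j_0)$ and $\theta:=\theta_j$. Then $f^\theta\ge4ra^4$. If $\nu\vdash a$ contains $\theta$, then $f^\nu\ge f^\theta f^{\nu/\theta}$, and Lemma~\ref{lem:c}.3 gives
\[
c_\nu\ge f^\nu/(2a)\ge rf^{\nu/\theta}.
\]
For $0\le i<r$, let $\mathcal{T}_i$ be the set of SYT $T$ whose shape $\nu\vdash a$ contains $\theta$ and which satisfy $if^{\nu/\theta}\le\rk(T)<(i+1)f^{\nu/\theta}$. These are disjoint, efficiently recognizable sets of Lie tableaux, and
\[
\sum_{T\in\mathcal{T}_i}s_{\sh T}=s_\theta\,p_1^{a-2j}.
\]
For $b\le r$, separate from the sum $E_{a,b}$ those sets $D$ that have one element in each of $\mathcal{T}_0,\dots,\mathcal{T}_{b-1}$. We obtain
\begin{equation}\label{eq:E}
E_{a,b}\succeq\big(s_\theta\,p_1^{a-2j}\big)^b .
\end{equation}

It remains to multiply the factors. For a partition $\rho$, define $\rho*j$ according to the chosen family. In the first case add $j$ cells to each of the first two rows. In the second case do the same to the first two columns. In the third case add $j$ cells to the first row, and then append $j$ parts equal to $1$. There is an evident Littlewood--Richardson tableau showing that $s_\rho s_{\theta_j}\succeq s_{\rho*j}$.

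Start with any $\rho$ such that $s_\rho$ occurs in $L_{\rho^0}$. Apply $*j$ once for each part $a\ge a_0$ of $\lambda^0$, with its value of $j$, and call the result $\kappa^0$. By~\eqref{eq:E}, $F_0\succeq s_{\kappa^0}p_1^{n-k}$, where $k=|\kappa^0|\le2j_1$. The values of $j$ add up to at most $rj_0$, so every cell of $\kappa^0$ lies in $\rho$ or in $\theta_{j_1}$. Both shapes are contained in $\mu$, the first because $|\rho|\le b_0\le d(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Test the polynomially many partitions of $n$ with at most $r$ parts. If none is in $\cA$, the coefficient is zero. Otherwise let $\lambda^0$ be the first one that is. Take $c$ from Lemma~\ref{lem:reserve}, and apply Theorem~\ref{thm:signed} with this $c$.

Let $\cM_1$ be the set of multisets of total size $n$ whose type is in $\cA$ and which are not in $\cM_0$. Let $\cP_1$ and $\cN_1$ be the disjoint unions of the sets $\cP(M,\mu)$ and $\cN(M,\mu)$ over $M\in\cM_1$. Both are efficiently recognizable. By Theorem~\ref{thm:GR} and Equation~\eqref{eq:LM},
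\[
\langle\Q(K_{\cA,n}),s_\mu\rangle=|\cP_1|+\langle F_0,s_\mu\rangle-|\cN_1| .
\]
If $t(\mu)<c\ell^2$ or $d(\mu)<c$, then $\cN_1$ is empty, and we are done because $F_0\succeq0$.

Otherwise, take $\kappa^0$ from Lemma~\ref{lem:reserve} and write
\[
\langle\Q(K_{\cA,n}),s_\mu\rangle=|\cP_1|+\big\langle F_0-s_{\kappa^0}p_1^{n-k},\,s_\mu\big\rangle+\big(f^{\mu/\kappa^0}-|\cN_1|\big).
\]
The first two terms have positive rules. By~\eqref{eq:skew},
\[
f^{\mu/\kappa^0}\ge f^\mu n^{-c\ell}\ge f^\mu2^{-c\ell^2}.
\]
So the numbering in Theorem~\ref{thm:signed} maps $\cN_1$ into $[0,f^{\mu/\kappa^0})$. The third term counts the integers in this interval that are not the number of an element of $\cN_1$, and this condition can be tested efficiently.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:main}}\label{sec:consequences}
We begin with Thrall's original setting. Let $V$ be a complex vector space of dimension at least $n$. For $\lambda\vdash n$, let $U_\lambda\subseteq V^{\otimes n}$ be spanned by the products of homogeneous Lie elements whose degrees, when sorted, form a partition that is lexicographically at least $\lambda$. Let $U^{(k)}$ be spanned by the products of at most $k$ homogeneous Lie elements, of total degree $n$.

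\begin{corollary}\label{cor:PBW}
The multiplicities of the irreducible $GL(V)$-modules in $U_\lambda$ and in $U^{(k)}$ have positive rules, uniformly in $\lambda$ and $k$.
\end{corollary}

\begin{proof}
Interchanging two adjacent Lie factors changes a product by another one in which two degrees are merged. By the Poincar\'e--Birkhoff--Witt theorem, the character of $U_\lambda$ is thus the sum of $L_\nu$ over the partitions $\nu$ lexicographically at least $\lambda$. That of $U^{(k)}$ is the sum of $L_\nu$ over those with at most $k$ parts. Both families contain $(n)$.
\end{proof}

The next corollary lists some sets of permutations. Part 1 extends to every $a$ the existence of a positive rule, which is given in~\cite{DW} for $a=2$. Part 6 does the same for the rules for one and two cycles in~\cite{KW,HJKY}.

\begin{corollary}\label{cor:sets}
The Schur coefficients of the following subsets of $\symm_n$ have positive rules.
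\begin{enumerate}[1.]
\item The permutations with no cycle shorter than $a$, uniformly in $a$.
\item The permutations with at most $k$ cycles, uniformly in $k$.
\item The permutations of order prime to $p$, uniformly in the prime $p$.
\item The $k$th powers, for each fixed $k$.
\item The sets $\symm_n\setminus K_\lambda$ and $K_\lambda\cup K_{(n)}$, uniformly in all $\lambda\vdash n$.
\item The classes $K_\lambda$ with at most $r$ cycles, for each fixed $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the condition on the cycle type can be tested in polynomial time. In parts 1, 2, 3 and 5, the set is empty or contains a permutation of type $(n)$ or $(n-1,1)$. In part 4, it contains one of type $(n-j,1^j)$ for the least $j\ge0$ with $n-j$ prime to $k$, and $j<k$. Part 6 is immediate.
\end{proof}

Finally, we return to rotations. Regard $A\subseteq\symm_n$ as a set of permutations in $\symm_{n+1}$ that fix $n+1$, and let $C_{n+1}$ be generated by the cycle $(1,2,\dots,n+1)$. Write $\mu\oplus(1)$ for the skew shape obtained from $\mu$ by adding a disconnected cell to its northeast. We use the cyclic descent sets $\cDes$ of permutations and tableaux as in~\cite{BER}.

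\begin{corollary}\label{cor:cyclic}
If $A=K_{\cA,n}$ is as in Theorem~\ref{thm:main}, then
\[
\sum_{\pi\in AC_{n+1}}\mathbf{x}^{\cDes(\pi)}=\sum_{\mu\vdash n}m_\mu\sum_{T\in\SYT(\mu\oplus(1))}\mathbf{x}^{\cDes(T)},
\]
where the coefficients $m_\mu$ have a positive rule.
\end{corollary}

\begin{proof}
Let $m_\mu:=\langle\Q(A),s_\mu\rangle$. By~\cite{ER}, $\Q(AC_{n+1})=s_1\Q(A)=\sum_\mu m_\mu s_{\mu\oplus(1)}$. This is the stated identity with $\Des$ in place of $\cDes$. The set $AC_{n+1}$ is invariant under horizontal rotation, and none of the shapes is a connected ribbon. Under these conditions, the distribution of $\Des$ determines that of $\cDes$ on both sides in the same way~\cite[Section 3]{BER}.
\end{proof}

\begin{remark}
Suppose that, for every $\lambda$ and $\mu$, one could recognize in polynomial time a subset of $\SYT(\mu)$ of size $\langle L_\lambda,s_\mu\rangle$. Then both $\langle L_\lambda,s_\mu\rangle$ and $f^\mu-\langle L_\lambda,s_\mu\rangle$ would have positive rules. Part 5 of Corollary~\ref{cor:sets} establishes the second of these statements for all $\lambda$ and $\mu$. The first remains open.
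\end{remark}

\end{document}
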